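\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
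\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\varphi}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}

\title[KPZ-Burgers systems at all densities]{KPZ-Burgers limits of multi-species zero-range processes at all densities: resonances and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fluctuations of weakly asymmetric zero-range processes with any number of species, at an arbitrary density, each normal mode being observed in its own traveling frame. We attach to the one-site invariant law an explicit exponent $\theta_*\in[0,1]$. If $\theta_*>1/4$, the modes converge jointly, on the torus and on the line, to a system of stochastic Burgers equations. If $\theta_*<1/4$, they are not tight. This removes the frame condition from the theorem of Bernardin, Funaki and Sethuraman and replaces its spectral gap hypothesis by a weaker one with optimal exponent. On the line, modes with different speeds become independent. On the torus they can remain coupled through three-wave resonances, and we determine exactly when they do.
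\end{abstract}

\maketitle

\noindent{\it Keywords:} zero-range, multi-species, weakly asymmetric, coupled KPZ, Boltzmann-Gibbs principle, decoupling, resonance

\smallskip
\noindent{\it 2020 Mathematics Subject Classification.} 60K35, 82C22, 60H17, 60F17

\section{Introduction}

This article concerns the scaling limit of the density fluctuations in a one-dimensional weakly asymmetric zero-range process with $n$ conserved species. Bernardin, Funaki and Sethuraman \cite{BFS} proved that, on the torus and in equilibrium, these fluctuations converge to a coupled KPZ-Burgers equation. Their theorem has two main hypotheses. The frame condition (FC) asks that all $n$ characteristic speeds coincide, which for $n\ge2$ holds only for special rates or densities. The condition (SG) is a diffusive bound on the spectral gap in boxes. The frame condition is also assumed in the long-jump version \cite{Zhao}, when a moving frame is needed.

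When the speeds differ, nonlinear fluctuating hydrodynamics \cite{Spohn} predicts that the normal modes decouple. Results of this kind are known for pairs of modes in particular models; see \cite{ABGS} for an early one. Cannizzaro, Gon\c calves, Misturini and Occelli \cite{CGMO} treated the ABC model on the torus, where the two modes interact only through their total masses. In infinite volume, two uncoupled Burgers equations were derived by Hayashi and Olla \cite{HO} for the sound modes of a weakly anharmonic chain, by Cannizzaro, Cardoso, Gr\"afner and Occelli \cite{CCGO} for the ABC model with long jumps, and by Da Cunha and Sasada \cite{DS} for an exclusion process with energy. As for mixing, the second-order Boltzmann-Gibbs principle of \cite{GJ,GJSe,BFS,DS} rests on a spectral gap estimate. Gon\c calves, Jara and Simon \cite{GJSi} dispensed with it for polynomial functions, and suggested that their approach might extend to zero-range processes.

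Our main result, Theorem \ref{thm:main}, holds for every $n$, every multiplicity of the speeds, and every density interior to the range of the invariant measures. It assumes no spectral gap. Instead, the outcome is decided by a \emph{barrier exponent} $\theta_*$ of the one-site marginal: the fields converge if $\theta_*>1/4$, and are not tight if $\theta_*<1/4$. Condition (SG) implies $\theta_*\ge1/2$, so the theorem contains that of \cite{BFS}. To our knowledge both halves are new even for one species. The convergence holds on the line as well as on the torus, and for initial laws of bounded relative entropy. We do not decide the borderline case $\theta_*=1/4$.

Theorem \ref{thm:dec} describes the limit. On the line, decoupling always takes place. On the torus it can fail when $n\ge3$, even if all speeds are distinct, because three modes whose speed differences have rational ratio continue to interact. This is a stochastic counterpart of the resonant wave interactions of Majda and Rosales \cite{MR}.

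We follow the energy solution method of \cite{GJ,GJSe,BFS}. The new ingredient is a discrete Taylor expansion of the current in the occupation numbers, carried out along paths that avoid improbable states. Each term is estimated by an integration by parts that moves an added particle away from its site, a step modeled on \cite{GJSi}. Crossed terms are averaged with the mean ergodic theorem, in place of the Riemann-Lebesgue arguments of \cite{CGMO,HO,CCGO}. The uniqueness proof for the limit adapts \cite{GuJ,GP20,GPP}.

Section \ref{sec:model} describes the model and Section \ref{sec:results} states the results. The main theorem is proved in Section \ref{sec:proofs}, from Boltzmann-Gibbs estimates established in Section \ref{sec:BG} and a uniqueness statement established in Section \ref{sec:tri}. Section \ref{sec:dec} treats decoupling and gives a resonant example.

\subsection*{Notation}
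The standard basis of $\R^n$ is $e_1,\dots,e_n$, and $|k|=\sum_i|k^i|$. The space $\X$ is $\T=\R/\Z$ or $\R$, and $\D(\X)$ consists of the smooth compactly supported functions. We put $\hat H(p)=\int H(u)e^{-2\pi\ii pu}du$; integrals over frequencies are sums when $\X=\T$. Static expectations are written $E$ and those for stationary processes $\E$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the relevant $L^2$ space. For quantities depending on a small parameter $\tau$, $A\preceq B$ means $A\le C(\log\frac1\tau)^CB$.

\subsection{Summary of derivations}
The following two computations are heuristic and are not used in the proofs.

\subsubsection{Resonances}
Mode $\al$ travels at a macroscopic speed $2c\la_\al\sqrt N$. Its current contains products of modes $\be$ and $\ga$ at frequencies $p$ and $q$. In the frame of $\al$, such a product oscillates rapidly in time unless
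\begin{equation}\label{eq:res}
\la_\al(p+q)=\la_\be p+\la_\ga q .
\end{equation}
On $\R$, this has positive measure only if the three speeds agree. On $\T$, isolated integer solutions count.

\subsubsection{The exponent $1/4$}
Suppose a set of occupation numbers of probability $r$ can be left only through states of probability $\tau\ll r$. A site stays in this trap for a microscopic time of order $r/\tau$. If that exceeds $N^{3/2}$, the time a wave takes to pass, the trapped mass does not take part in the wave. The speed then changes by an amount of order $r\sqrt N$. Some $N$ satisfies both $r/\tau\gg N^{3/2}$ and $r\sqrt N\gg1$ precisely when $r\gg\tau^{1/4}$.

\section{Model}\label{sec:model}

Let $\Lambda_N=\Z/M_N\Z$, where $M_N=N$ if $\X=\T$, and $M_N$ is any sequence with $M_N/N\to\infty$ if $\X=\R$. A configuration $\eta$ assigns to $x\in\Lambda_N$ the vector $\eta(x)\in\Z_+^n$ of particle numbers. It is extended periodically to $\Z$ when $\X=\R$. The lattice $\Z$ itself is treated in Remark \ref{rem:Z}. Fix $c\ne0$ and put $p_\pm=\frac12\pm cN^{-1/2}$. The process $\eta_t$ has generator
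\[
L_Nf(\eta)=N^2\sum_{x,i,\pm}p_\pm\,g_i(\eta(x))\{f(\eta^{x,x\pm1;i})-f(\eta)\},
\]
where $\eta^{x,y;i}$ results from moving a particle of species $i$ from $x$ to $y$. Throughout, the rates satisfy:
\begin{itemize}
\item[(P)] $g_i(k)>0$ if $k^i>0$, and $g_i(k)=0$ otherwise;
\item[(INV)] $g_i(k)g_j(k-e_i)=g_j(k)g_i(k-e_j)$ when $i\neq j$ and $k^i,k^j>0$;
\item[(PG)] $g_i(k)\le C(1+|k|)^C$.
\end{itemize}
Conditions (P) and (PG) are weaker than the non-degeneracy and Lipschitz conditions of \cite{BFS}.

\subsection{Invariant measures}
By (INV), the product $g!(k)$ of the rates along an increasing path from $0$ to $k$ does not depend on the path. Fix a fugacity $\fa\in(0,\infty)^n$ interior to the set where $\sum_k\fa^k/g!(k)<\infty$. Let $\nu(k)$ be the probability proportional to $\fa^k/g!(k)$. Then
\begin{equation}\label{eq:nu}
g_i(k+e_i)\nu(k+e_i)=\fa_i\nu(k),\qquad \nu(k)\le Ce^{-|k|/C}.
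\end{equation}
The product measure $\nu_N=\nu^{\otimes\Lambda_N}$ is invariant, and the adjoint $L_N^*$ is obtained by exchanging $p_+$ and $p_-$.

For functions on $\Z_+^n$, let $D_if(k)=f(k+e_i)-f(k)$. By \eqref{eq:nu}, the adjoint of $D_i$ in $L^2(\nu)$ is
\[
D_i^*f(k)=\fa_i^{-1}g_i(k)f(k-e_i)-f(k).
\]
We write $\chi_i=D_i^*1=g_i/\fa_i-1$, and $D^*W=\sum_iD_i^*W_i$ for $W=(W_1,\dots,W_n)$. Multi-index powers are denoted $D^m$ and $(D^*)^m$.

\subsection{Normal modes}
Let $a$ and $\Gamma$ be the mean and covariance matrix of $\nu$, and let $\Phi=\operatorname{diag}(\fa)$. Choose vectors $v_\al$ and numbers $\la_\al>0$, $1\le\al\le n$, with
\[
\Phi v_\al=\la_\al\Gamma v_\al,\qquad v_\al\cdot\Gamma v_\be=\delta_{\al\be}.
\]
The $\la_\al$ are the eigenvalues of $\Phi\Gamma^{-1}$, the Jacobian of the mean rates with respect to the density. Condition (FC) says that they are all equal. Define
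\[
\xi^\al(k)=v_\al\cdot(k-a),\qquad J_\al(k)=v_\al\cdot(g(k)-\fa),\qquad V_\al=J_\al-\la_\al\xi^\al .
\]
The $\xi^\al$ are orthonormal, and $E[\chi_i\xi^\be]=v_\be^i$. Hence $V_\al$ is orthogonal to all affine functions. The coupling constants are
\begin{equation}\label{eq:G}
G_{\al\be\ga}:=E[V_\al\xi^\be\xi^\ga]=\sum_i\fa_iv_\al^iv_\be^iv_\ga^i-\la_\al E[\xi^\al\xi^\be\xi^\ga].
\end{equation}
Exponential tilting of $\nu$ shows that $G_{\al\be\ga}$ is the second derivative of the mean of $J_\al$ with respect to the density, in the directions $\Gamma v_\be$ and $\Gamma v_\ga$.

\subsection{The barrier exponent}
Let $b(k)$ be the largest $\tau$ such that $k$ is joined to $0$ by a nearest-neighbor path in the set $\{\nu\ge\tau\}\subset\Z_+^n$. Thus $b(k)\le\nu(k)$. We define
\[
\theta_*=\liminf_{|k|\to\infty}\frac{\log\nu(k)}{\log b(k)}\in[0,1].
\]
For small $\tau$, let $\C_0,\C_1,\dots$ be the connected components of $\{\nu\ge\tau\}$, where $\C_0=\{b\ge\tau\}$ contains $0$. We call the others \emph{traps}. Put
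\[
r(\tau)=\max_k\nu(k)\min\Big\{1,\sqrt{\tau/b(k)}\Big\},\qquad
R_{\al\be}(\tau)=\sum_{j\ge0}\nu(\C_j)E[\xi^\al|\C_j]E[\xi^\be|\C_j].
\]

\begin{lem}\label{lem:level}
The set $\{\nu\ge\tau\}$ lies in a ball of radius $C\log\frac1\tau$. For $f$ of polynomial growth,
\[
E[|f|;\nu<\tau]\preceq\tau,\qquad E[|f|;\C_0^c]\preceq r(\tau),\qquad E|D_i\one_{\C_j}|\preceq\tau .
\]
In particular $|R_{\al\be}(\tau)|\preceq r(\tau)$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:nu}. So does the first bound, on splitting the sum at $|k|=C\log\frac1\tau$ with $C$ large. Points of a trap have $\nu(k)\le r(\tau)$, and taking $k=0$ shows $r(\tau)\ge\sqrt{\nu(0)\tau}$. This gives the second bound. If exactly one of $k,k+e_i$ is in $\C_j$, the other has mass below $\tau$, so $\nu(k)\preceq\tau$ by \eqref{eq:nu} and (PG). This gives the third. Finally, $E\xi^\al=0$ implies $|E[\xi^\al|\C_0]|\preceq r(\tau)$, and the bound on $R$ follows.
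\end{proof}

Let $w_\ell(\eta)$ be the inverse spectral gap of the symmetric dynamics in $\{-\ell,\dots,\ell\}$, with the particle numbers that $\eta$ has there. Condition (SG) of \cite{BFS} is $E[w_\ell^2]\le C\ell^4$ for $\ell\ge2$.

\begin{lem}\label{lem:SG}
{\rm(a)} If for all but finitely many $k$ there is $i$ with $g_i(k)\ge\fa_i$, then $\theta_*=1$.

{\rm(b)} If $E[w_2^2]<\infty$, and in particular under {\rm(SG)}, then $\theta_*\ge1/2$.
\end{lem}

\begin{proof}
(a) By \eqref{eq:nu}, one can descend from $k$ to a fixed finite set without decreasing $\nu$. Hence $b(k)=\nu(k)$ for large $|k|$.

(b) Let $\psi=|\eta(0)|-|\eta(1)|$ and $f=\one\{\eta(0)\notin\C_0\}$. Since $\C_0$ exhausts $\Z_+^n$ as $\tau\downarrow0$, we have $E[\psi f]\ge\nu(\C_0^c)$ for small $\tau$. Given the particle numbers in the box, $\psi$ has mean zero. The Poincar\'e and Schwarz inequalities, with \eqref{eq:nu}, therefore give
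\[
E[\psi f]^2\le CE[w_2\psi^2]\sum_i\|D_i\one_{\C_0}\|^2\preceq\tau .
\]
Taking $\tau=2b(k)$ yields $\nu(k)\le b(k)^{1/2-o(1)}$.
\end{proof}

\begin{exa}\label{ex:trap}
Let $n=1$, $\fa=1$, $A\ge1$, and
\[
\nu(k)\propto\exp\Big\{-k-A\sum_{j\ge0}\big(4^j-|k-2\cdot4^j|\big)_+\Big\}.
\]
The positive rates given by \eqref{eq:nu} take only the values $e$ and $e^{1\pm A}$. They satisfy all hypotheses of \cite{BFS} except possibly (SG). Here $b(k)=\min_{k'\le k}\nu(k')$, the lower limit is attained along $k=3\cdot4^j$, and $\theta_*=3/(2+A)$. Thus (SG) fails for $A>4$. Theorem \ref{thm:main} gives convergence for $A<10$ and excludes it for $A>10$.
\end{exa}

\section{Results}\label{sec:results}

For $H\in\D(\X)$, the field of mode $\al$ in its own frame is
\[
\Y^{\al,N}_t(H)=\frac1{\sqrt N}\sum_xH\Big(\frac xN-2c\la_\al\sqrt N\,t\Big)\xi^\al(\eta_t(x)).
\]
The sum is over $\Lambda_N$ if $\X=\T$ and over $\Z$ if $\X=\R$. For $H=(H^\al)\in\D(\X)^n$ we write $\Y^N_t(H)=\sum_\al\Y_t^{\al,N}(H^\al)$. The limit equation is
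\begin{equation}\label{eq:SBE}
\partial_t\Y^\al=\frac{\la_\al}2\Delta\Y^\al-c\sum_{\be,\ga}G_{\al\be\ga}\nabla[\Y^\be\Y^\ga]_\al+\sqrt{\la_\al}\,\nabla\dot{\mathcal W}^\al .
\end{equation}
The $\dot{\mathcal W}^\al$ are independent space-time white noises, and $[\,\cdot\,]_\al$ keeps only the pairs of frequencies that satisfy \eqref{eq:res}.

To give this a meaning, let $\mu$ be the law of standard $\R^n$-valued white noise on $\X$. For $K\in L^2(\X^2)^{n\times n}$, let $I_2(K)\in L^2(\mu)$ be the double Wiener integral. It is the continuous linear extension of $H_1\otimes H_2\mapsto\Y(H_1)\Y(H_2)-\langle H_1,H_2\rangle$. Fix an even smooth probability density $\kappa$ supported in $\{\frac18\le|u|\le\frac14\}$, and let $\kappa_\e=\e^{-1}\kappa(\cdot/\e)$ for $0<\e\le1$. For scalar $H$ put
\[
K^H_\e(u,u')=\tfrac12\big(H'(u)+H'(u')\big)\kappa_\e(u-u').
\]
Its Fourier transform is $\frac12(\hat\kappa(\e p)+\hat\kappa(\e q))\widehat{H'}(p+q)$. Let $\Pi_{\al\be\ga}$ be the projection in $L^2(\X^2)$ onto the frequencies \eqref{eq:res}. For $H\in\D(\X)^n$ define
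\[
(B_\e H)^{\be\ga}=c\sum_\al G_{\al\be\ga}\Pi_{\al\be\ga}K_\e^{H^\al},\qquad \A^\e_t(H)=\int_0^tI_2(B_\e H)(\Y_s)\,ds .
\]
We write $\la=\operatorname{diag}(\la_\al)$, and $X_{s,t}=X_t-X_s$ for increments.

\begin{defn}\label{def:en}
A continuous $\D'(\X)^n$-valued process $\Y$, adapted to a filtration $(\F_t)$, is a \emph{stationary energy solution} of \eqref{eq:SBE} if the following hold for all $H\in\D(\X)^n$.
\begin{itemize}
\item[(i)] $\Y_t$ has law $\mu$ for every $t\ge0$.
\item[(ii)] $\|\A^\e_{s,t}(H)-\A^{\e'}_{s,t}(H)\|^2\le C_H\,\e(t-s)$ for $\e'<\e$ and $0\le t-s\le1$. We let $\A_t(H)$ be the $L^2$ limit as $\e\downarrow0$.
\item[(iii)] The process
\[
\M_t(H)=\Y_t(H)-\Y_0(H)-\tfrac12\int_0^t\Y_s(\la H'')\,ds-\A_t(H)
\]
is a continuous $(\F_t)$-martingale with quadratic variation $t\langle H',\la H'\rangle$.
\item[(iv)] For each $T$, the reversed process $(\Y_{T-t})_{t\le T}$ satisfies (iii) in its own filtration, with $\A_t$ replaced by $-\A_{T-t,T}$.
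\end{itemize}
\end{defn}

\begin{theorem}\label{thm:main}
Assume {\rm(P)}, {\rm(INV)} and {\rm(PG)}, and let $\X=\T$ or $\R$.
\begin{itemize}
\item[(a)] Suppose $\theta_*>1/4$. Then \eqref{eq:SBE} has a stationary energy solution $\Y$, with unique law $\mathbb P$. Starting from $\nu_N$, the fields $\Y^N$ converge in law to $\Y$ in $D([0,\infty),\D'(\X)^n)$.

More generally, start from $f_N\nu_N$, where the densities $f_N$ are uniformly integrable, as they are when the relative entropy is bounded. If $\Y^N_0$ converges in law, its limit has the form $f\mu$, and the law of $\Y^N$ converges to $f(\Y_0)\,d\mathbb P$.
\item[(b)] Suppose $\theta_*<1/4$. Then, starting from $\nu_N$, there are $\al$ and $H$ such that $\Y^{\al,N}(H)$ is not tight in $D([0,T],\R)$ for any $T>0$.
\end{itemize}
\end{theorem}

Call a \emph{block} the set of modes that share a value of $\la_\al$. Call $(\al,\be,\ga)$ a \emph{resonant triple} if $\la_\al,\la_\be,\la_\ga$ are distinct, $G_{\al\be\ga}\ne0$, and $(\la_\al-\la_\be)/(\la_\al-\la_\ga)\in\mathbb Q$. On $\T$, the masses $\Y^\al_t(1)$ do not depend on $t$.

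\begin{theorem}\label{thm:dec}
Let $\Y$ be the limit in Theorem \ref{thm:main}(a).
\begin{itemize}
\item[(a)] On $\R$, the blocks are independent. Each solves the coupled KPZ-Burgers equation with ordinary products and with $G$ restricted to the block. In particular, if the $\la_\al$ are distinct, the $\Y^\al$ are independent solutions of
\[
\partial_t\Y^\al=\tfrac12\la_\al\Delta\Y^\al-cG_{\al\al\al}\nabla(\Y^\al)^2+\sqrt{\la_\al}\,\nabla\dot{\mathcal W}^\al .
\]
\item[(b)] On $\T$, the blocks are conditionally independent given the masses if and only if there is no resonant triple.
\item[(c)] There is a three-species model with distinct speeds, $\theta_*=1$, and a resonant triple.
\end{itemize}
\end{theorem}

\begin{rem}
Under (FC), every $\Pi_{\al\be\ga}$ is the identity. Then \eqref{eq:SBE} is, in the coordinates $\xi^\al$, the equation solved in the martingale problem of \cite{BFS}. That paper mollifies the product differently, but \eqref{eq:energy} and \eqref{eq:Bbound} below show that this gives the same $\A$.
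\end{rem}

\begin{rem}\label{rem:Z}
If the rates are Lipschitz, as in \cite{BFS}, both theorems hold for the process on $\Z$, with $\X=\R$. Indeed, fix $N$ and run the stationary processes with periods $M<M'$ under the basic coupling, from the same configuration on $\{|x|<M/2\}$. The expected discrepancy $d_x(t)$ at site $x$ is at most $2|a|$. Away from the boundary, both $d_x(t)$ and the probability of any discrepancy at $x$ before time $t$ are at most
\[
CN^2\int_0^t(d_{x-1}+d_x+d_{x+1})(s)\,ds .
\]
Iterating, the periodic processes converge in total variation on bounded space-time windows as $M\to\infty$. Their limit is the process on $\Z$. It remains to let $M_N$ grow fast enough, after approximating $f_N$ in $L^1$ by a local density.
\end{rem}

\section{Proofs}\label{proofs}\label{sec:proofs}

From now on $\eta_t$ starts from $\nu_N$, and $N$ is large. All constants and error terms depend on a test function only through the length of its support and bounds on its derivatives. They are therefore uniform over its translates.

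\subsection{Stochastic differentials}
Fix $\al$ and $H\in\D(\X)$. Write $H_s(x)=H(x/N-2c\la_\al\sqrt Ns)$, and define $H'_s$ in the same way from $H'$. For a function $w$ on $\Z_+^n$, put
\[
\I^H_t(w)=\int_0^t\sum_xH'_s(x)\,w(\eta_s(x))\,ds .
\]
We have
\[
L_N\xi^\al(\eta(x))=N^2\{p_+J_\al(\eta(x-1))+p_-J_\al(\eta(x+1))-J_\al(\eta(x))\}.
\]
Dynkin's formula and a Taylor expansion of $H$ give
\begin{equation}\label{eq:dynkin}
\Y^{\al,N}_{0,t}(H)=\frac{\la_\al}2\int_0^t\Y^{\al,N}_s(H'')ds+2c\,\I^H_t(V_\al)+\frac{\I_t^{H'}(V_\al)}{2\sqrt N}+\M^{\al,N}_t(H)+o(1).
\end{equation}
Here $\M^{\al,N}(H)$ is a martingale. In such identities, $o(1)$ denotes a process whose supremum on bounded time intervals tends to $0$ in $L^2$.

For $H\in\D(\X)^n$, let $\M^N(H)=\sum_\al\M^{\al,N}(H^\al)$. Its jumps are $O(N^{-3/2})$. Let $H^\al_s$ be $H^\al$ in the frame of mode $\al$, viewed on $\Lambda_N$. The predictable quadratic variation is
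\[
\int_0^tN\sum_{x,i,\pm}p_\pm\,g_i(\eta_s(x))\Big(\sum_\al v_\al^i\{H^\al_s(x\pm1)-H_s^\al(x)\}\Big)^2ds .
\]
Since $\sum_i\fa_iv^i_\al v^i_\be=\la_\al\delta_{\al\be}$, its mean tends to $t\langle H',\la H'\rangle$. Its variance is $O(1/N)$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, $\M^N(H)$ converges to a Brownian motion with this variance.

The reversed process $\eta_{T-t}$ has generator $L_N^*$, and its frames move in the opposite direction. It satisfies the same identities with $-c$ in place of $c$.

\subsection{Boltzmann-Gibbs principle}
The first estimate replaces $V_\al$ by a fixed finitely supported function and a linear correction caused by the traps. It makes no assumption on $\theta_*$.

\begin{theorem}\label{thm:red}
Let $0<\delta<1/6$. There are a finitely supported $W^\al:\Z_+^n\to\R^n$ and vectors $w_\al(\tau)\in\R^n$ such that
\begin{equation}\label{eq:Wprop}
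EW^\al=0,\qquad E[(D^*W^\al)\xi^\be\xi^\ga]=G_{\al\be\ga},\qquad |v_\be\cdot w_\al(\tau)-\la_\al R_{\al\be}(\tau)|\preceq\tau,
\end{equation}
and such that, for $N^{-3}\le\tau\le N^{-1}$ and $r=r(\tau)$,
\begin{equation}\label{eq:red}
\Big\|\sup_{t\le T}\big|\I^H_t\big(V_\al-D^*W^\al-w_\al(\tau)\cdot\chi\big)\big|\Big\|\le CN^{2\delta}\Big(N\tau^{1/2}+N^{1/4}r^{1/2}+\frac{r}{(N\tau)^{1/2}}\Big).
\end{equation}
\end{theorem}

The second estimate closes the equation. For a continuous compactly supported $K$ on $\X^2$, let
\[
Q^{\be\ga}_s(K)=\frac1N\sum_{x\ne y}K\Big(\frac xN-2c\la_\be\sqrt Ns,\frac yN-2c\la_\ga\sqrt Ns\Big)\xi^\be(\eta_s(x))\xi^\ga(\eta_s(y)),
\]
where $x\ne y$ is understood modulo $M_N$. By independence,
\begin{equation}\label{eq:QL2}
\|Q_s^{\be\ga}(K)\|^2\le2\|K\|^2+o(1),
\end{equation}
uniformly in $s$ and over translates of $K$. To pass to the frame of mode $\al$, define
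\[
\Theta_\sigma K(u,u')=K\big(u-2c(\la_\al-\la_\be)\sigma,\ u'-2c(\la_\al-\la_\ga)\sigma\big).
\]

\begin{theorem}\label{thm:BG}
Let $W^\al$ be as above and $\I_t=\I^H_t(D^*W^\al)$. For $0\le t-s\le1$,
\begin{gather}
\|\I_{s,t}\|^2\le C(t-s)^{3/2},\label{eq:BG1}\\
\limsup_{N\to\infty}\Big\|2\I_{s,t}-\sum_{\be,\ga}G_{\al\be\ga}\int_s^tQ^{\be\ga}_{s'}\big(\Theta_{\sqrt Ns'}K^H_\e\big)ds'\Big\|^2\le C\e(t-s).\label{eq:BG2}
\end{gather}
\end{theorem}

Both theorems are proved in Section \ref{sec:BG}.

\subsection{Tightness}
In this subsection and the next two, $\theta_*>1/4$. Choose $\frac14<\theta<\min(\theta_*,\frac12)$. Then $\nu\le Cb^\theta$ on $\Z_+^n$, and hence $r(\tau)\le C\tau^\theta$. Take $\delta<(4\theta-1)/10$ and $\tau=N^{-2-6\delta}$. Then $r\le CN^{-2\theta}$, and the right side of \eqref{eq:red} is at most
\[
C\big(N^{-\delta}+N^{2\delta+1/4-\theta}+N^{5\delta+1/2-2\theta}\big)\longrightarrow0 .
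\]
Also $|w_\al(\tau)|\preceq r$, by \eqref{eq:Wprop} and Lemma \ref{lem:level}. Since $\sqrt N|w_\al(\tau)|\to0$, the Schwarz inequality gives $\I^H(w_\al(\tau)\cdot\chi)=o(1)$. Apply these bounds to $H$ and to $H'$. Then \eqref{eq:dynkin} becomes
\begin{equation}\label{eq:dynkin2}
\Y^{\al,N}_{0,t}(H)=\frac{\la_\al}2\int_0^t\Y^{\al,N}_s(H'')ds+2c\,\I^H_t(D^*W^\al)+\M^{\al,N}_t(H)+o(1).
\end{equation}
Here we used that the supremum of $\I^{H'}(D^*W^\al)$ is bounded in $L^2$, by \eqref{eq:BG1} and Kolmogorov's criterion.

The same criterion shows that the first two terms on the right of \eqref{eq:dynkin2} are tight in $C([0,T],\R)$. The martingale converges, and $\Y^{\al,N}_0(H)$ is bounded in $L^2$. Hence $\Y^N(H)$ is tight for every $H$, with continuous limit points. By Mitoma's theorem \cite{Mit}, extended to $\D'(\R)$ in \cite{Fou}, the same holds for $\Y^N$. We also obtain, uniformly in $s,t\le T$ and over translates of $H$,
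\begin{equation}\label{eq:cont}
\|\Y^{\al,N}_{s,t}(H)\|\le C|t-s|^{1/2}+o(1).
\end{equation}

\subsection{Identification of limit points}
The projection $\Pi=\Pi_{\al\be\ga}$ is the orthogonal projection onto the functions fixed by the unitary group $\Theta_\sigma$. It preserves $\D(\X^2)$, since on $\R$ it is either $0$ or the identity.

\begin{lem}\label{lem:avg}
For $K\in\D(\X^2)$ and $s<t$,
\[
\int_s^tQ^{\be\ga}_{s'}(\Theta_{\sqrt Ns'}K-\Pi K)\,ds'\longrightarrow0\quad\text{in }L^1 .
\]
\end{lem}

\begin{proof}
We may assume $\Pi K=0$. The law of large numbers for the diagonal terms gives, in $L^2$,
\begin{equation}\label{eq:prod}
Q^{\be\ga}_s(H_1\otimes H_2)=\Y_s^{\be,N}(H_1)\Y_s^{\ga,N}(H_2)-\delta_{\be\ga}\langle H_1,H_2\rangle+o(1).
\end{equation}
This is uniform in $s$ and over the translates $\Theta_\sigma(H_1\otimes H_2)$; note that $\Theta_\sigma$ shifts both variables equally when $\be=\ga$. Approximate $K$ in $L^2$ by finite sums of such products. By \eqref{eq:QL2} and \eqref{eq:cont}, for fixed $A$,
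\[
\E\big|Q_{s'}^{\be\ga}(\Theta_\sigma K)-Q^{\be\ga}_{s''}(\Theta_\sigma K)\big|\longrightarrow0,
\]
uniformly in $\sigma$ and in $s',s''\in[s,t]$ with $|s'-s''|\le A/\sqrt N$.

Cut $[s,t]$ into intervals of length $A/\sqrt N$; the leftover piece is negligible. On each interval, freeze the time index of $Q$ at the left end point. The kernel then integrates to $A/\sqrt N$ times a translate of $K_A=A^{-1}\int_0^A\Theta_\sigma K\,d\sigma$. By \eqref{eq:QL2}, the upper limit of the $L^1$ norm in the statement is at most $2(t-s)\|K_A\|$. This tends to $0$ as $A\to\infty$, by von Neumann's ergodic theorem.
\end{proof}

\begin{prop}\label{prop:id}
Let $(Z,\Y)$ be a limit point in law of $(f_N(\eta_0),\Y^N)$, where the $f_N$ are densities. Then $\Y$ is a stationary energy solution for the filtration generated by $Z$ and $\Y$.
\end{prop}

\begin{proof}
Item (i) of Definition \ref{def:en} follows from Lyapunov's central limit theorem, since the $\xi^\al$ are orthonormal.

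Fix $H\in\D(\X)^n$. Along a further subsequence, $2c\sum_\al\I^{H^\al}(D^*W^\al)$ and $\M^N(H)$ converge jointly with $(f_N(\eta_0),\Y^N)$ to continuous processes $\mathcal B$ and $\M$. By \eqref{eq:prod}, \eqref{eq:QL2} and approximation by products,
\[
c\sum_{\al,\be,\ga}G_{\al\be\ga}\int_s^tQ^{\be\ga}_{s'}\big(\Pi_{\al\be\ga}K^{H^\al}_\e\big)ds'
\]
converges, jointly with these, to $\A^\e_{s,t}(H)$. Now \eqref{eq:BG2}, Lemma \ref{lem:avg} and Fatou's lemma give
\[
\|\mathcal B_{s,t}-\A^\e_{s,t}(H)\|^2\le C\e(t-s).
\]
This proves (ii) and shows that $\mathcal B=\A(H)$.

By \eqref{eq:dynkin2}, $\M$ is then the process in (iii). It is a Brownian motion with the required variance. The martingales $\M^N(H)$ are bounded in $L^2$, so the martingale property passes to the limit, for the stated filtration. The same argument for the reversed process gives (iv).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}
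Take first $f_N=1$. Tightness and Proposition \ref{prop:id} give existence. Proposition \ref{prop:uniq} below gives uniqueness, and hence convergence.

For general $f_N$, the pair $(f_N(\eta_0),\Y^N)$ is tight. Along a subsequence converging to $(Z,\Y)$, uniform integrability gives
\[
\E[f_N(\eta_0)\Psi(\Y^N)]\to\E[Z\Psi(\Y)]
\]
for bounded continuous $\Psi$. Thus the limit of the initial laws is $f\mu$, where $f(\Y_0)=\E[Z|\Y_0]$. By Proposition \ref{prop:uniq}, $\E[Z\Psi(\Y)]=\E[f(\Y_0)\Psi(\Y)]$. This does not depend on the subsequence. \qed

\subsection{Proof of Theorem \ref{thm:main}(b)}
The idea is that the linear correction in \eqref{eq:red} is now larger than all error terms, so nothing can compensate for it.

\smallskip
{\it Step 1: Choice of scales.} Fix $\theta_*<\theta<1/4$. The ratio $\nu/b^\theta$ is unbounded, and the sets $\{b\ge\tau\}$ are finite. So there are points $k_l$ with $b(k_l)\to0$ such that $k_l$ maximizes this ratio on $\{b\ge b(k_l)\}$ and $\nu(k_l)\ge b(k_l)^\theta$. Let
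\[
\tau=2b(k_l),\qquad \nu_*=\max\{\nu(k):b(k)<\tau\}\ge\nu(k_l)\ge(\tau/2)^\theta .
\]
If $b(k)\ge\tau$, then
\[
\nu(k)\sqrt{\tau/b(k)}\le2^\theta\nu(k_l)\,(b(k)/\tau)^{\theta-1/2}\le2\nu_* .
\]
Hence $\nu_*\le r(\tau)\le2\nu_*$.

For large $l$ we have $\nu_*>\tau$, so some trap $\C_j$ has mass at least $\nu_*$. The traps leave every finite set as $\tau\downarrow0$. Therefore $\sum_\al E[\xi^\al|\C_j]^2\ge n$ for large $l$, and
\[
\rho:=\max_\al R_{\al\al}(\tau)\ge\nu_*\ge r(\tau)/2 .
\]
Along a subsequence, the maximum is attained at a fixed $\al$. Since $R$ is positive semidefinite, $|R_{\al\be}|\le\rho$.

Take $\delta<(1-4\theta)/10$ and $N=\lceil\tau^{-1/(2-6\delta)}\rceil$. Then $r=r(\tau)\ge C^{-1}N^{-2\theta}$. Write $w=w_\al(\tau)$. By \eqref{eq:Wprop},
\begin{equation}\label{eq:wbig}
|w|\le C\rho,\qquad v_\al\cdot w\ge\la_\al\rho/2 .
\end{equation}

{\it Step 2: An upper bound.} Fix a nonconstant $H$ and $0<t\le1$. Every term of \eqref{eq:dynkin} other than $2c\,\I^H_t(V_\al)$ is bounded in $L^2$, so this one is too. By \eqref{eq:BG1} and \eqref{eq:red},
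\begin{equation}\label{eq:upper}
\frac{\|\I^H_t(w\cdot\chi)\|}{\sqrt N\,r}\le C\big(N^{2\theta-1/2}+N^{5\delta+2\theta-1/2}+N^{2\delta+\theta-1/4}+N^{-\delta}\big)\longrightarrow0 .
\end{equation}

{\it Step 3: A lower bound.} Let $X_s=\Y^{\al,N}_s(H')$ and $X'_s=N^{-1/2}\sum_xH'_s(x)\,w\cdot\chi(\eta_s(x))$. Then
\[
\|X'_s\|\le C\rho,\qquad \E[X_sX_s']=(v_\al\cdot w)(\|H'\|^2+o(1)).
\]
It follows from \eqref{eq:wbig} that
\[
\E\Big[X_0\int_0^tX_s'\,ds\Big]\ge t\rho\Big(\frac{\la_\al}2\|H'\|^2-o(1)-C\sup_{s\le t}\|X_s-X_0\|\Big).
\]
By \eqref{eq:upper}, the left side is $o(\rho)$. So along our sequence of $N$,
\[
\liminf\ \sup_{s\le t}\|X_s-X_0\|\ge c_0>0,
\]
with $c_0$ independent of $t$. The $X_s$ are bounded in $L^4$, so the probability that $\sup_{s\le t}|X_s-X_0|>c_0/2$ is also bounded below, independently of $t$. This is incompatible with tightness of $\Y^{\al,N}(H')$ in the Skorokhod topology. \qed

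\section{Proof of Theorems \ref{thm:red} and \ref{thm:BG}: Boltzmann-Gibbs principle}\label{sec:BG}

\subsection{Integration by parts}
For a function $\phi$ of the configuration, let $D_{x,i}\phi$ be its change when a particle of species $i$ is added at $x$. These operators commute. Put $\nabla_{z,i}=D_{z+1,i}-D_{z,i}$ and $S_N=(L_N+L_N^*)/2$. By \eqref{eq:nu},
\[
\EE_N(\phi):=-\langle\phi,S_N\phi\rangle=\frac{N^2}2\sum_{z,i}\fa_i\|\nabla_{z,i}\phi\|^2 .
\]
Let $\|F\|_{-1,N}$ be the supremum of $\langle F,\phi\rangle$ over finitely supported $\phi$ with $\|\phi\|^2+\EE_N(\phi)\le1$. Clearly $\|F\|_{-1,N}\le\|F\|$.

We use the Kipnis-Varadhan inequality (cf.\ \cite[Lemma 2.4]{KLO}). For $F_s\in L^2(\nu_N)$ depending smoothly on $s$,
\begin{equation}\label{eq:KV}
\E\sup_{t\le T}\Big|\int_0^tF_s(\eta_s)ds\Big|^2\le C(1+T)\int_0^T\|F_s\|_{-1,N}^2ds .
\end{equation}
To see this form of it, note that the process is a finite chain once the particle numbers are given. Solve $F_s=(1-S_N)\phi_s$, so that $\|\phi_s\|^2+\EE_N(\phi_s)=\|F_s\|_{-1,N}^2$. Adding the forward and backward Dynkin formulas writes $-2\int_0^tS_N\phi_s(\eta_s)\,ds$ as a sum of two martingale increments. Each martingale has variance $2\int_0^T\EE_N(\phi_s)ds$, and Doob's inequality applies.

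We also use that, for mean-zero $f_1,\dots,f_l$,
\begin{equation}\label{eq:orth}
\Big\|\sum_{x_1,\dots,x_l\text{ distinct}}h(x_1,\dots,x_l)\prod_jf_j(\eta(x_j))\Big\|^2\le l!\prod_j\|f_j\|^2\sum h^2 .
\end{equation}

Let $q$ be a probability on $\{1\le|y|\le\ell\}$, with $2\ell<M_N$. Given $W:\Z^n_+\to\R^n$ of polynomial growth, put
\[
W^q_x=\sum_{i,y}q(y)\,W_i(\eta(x))\,\chi_i(\eta(x+y)).
\]
Telescoping gives $\sum_yq(y)(D_{x,i}-D_{x+y,i})=\sum_z\vartheta(z-x)\nabla_{z,i}$, where $|\vartheta|\le1$ and $\vartheta$ vanishes outside $[-\ell,\ell]$. Suppose $h_x$ does not depend on the sites within distance $\ell$ of $x$. Taking adjoints at $x$ and at $x+y$, we get
\[
\Big\langle\sum_xh_x\{D^*W(\eta(x))-W^q_x\},\phi\Big\rangle=\sum_{z,i}\Big\langle\sum_x\vartheta(z-x)h_xW_i(\eta(x)),\nabla_{z,i}\phi\Big\rangle .
\]
Consequently
\begin{equation}\label{eq:ibp}
\Big\|\sum_xh_x\{D^*W(\eta(x))-W_x^q\}\Big\|_{-1,N}^2\le\frac C{N^2}\sum_{z,i}\Big\|\sum_x\vartheta(z-x)h_xW_i(\eta(x))\Big\|^2 .
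\end{equation}

\begin{lem}\label{lem:two}
Let $EW=0$, and let $h$ be deterministic with $\sum_xh_x^2\le CN$. Then
\[
\Big\|\sum_xh_x\{D^*W(\eta(x))-W^q_x\}\Big\|^2_{-1,N}\le\frac{C\ell}N\|W\|^2,\qquad\Big\|\sum_xh_xW^q_x\Big\|^2\le CN\|W\|^2\sum_yq(y)^2 .
\]
In particular, $\|\sum_xh_xD^*W(\eta(x))\|_{-1,N}\le C\|W\|$.
\end{lem}

\begin{proof}
Use \eqref{eq:ibp} and \eqref{eq:orth}. For the last claim, take $q$ uniform on $\{1,\dots,\lfloor N/4\rfloor\}$.
\end{proof}

\begin{lem}\label{lem:first}
Let $w,\psi$ have polynomial growth. Suppose $E\psi=0$ and $w$ is orthogonal to the affine functions. Then
\[
\Big\|\frac1N\sum_{x,y}K(x,y)\,w(\eta(x))\,\psi(\eta(y))\Big\|_{-1,N}\longrightarrow0,
\]
uniformly over kernels on $\Lambda_N^2$ with $\sum K^2\le N^2$ that vanish for $|x-y|\le\sqrt N$.
\end{lem}

\begin{proof}
A function orthogonal to $D^*W$ for every finitely supported $W$ is constant. Hence $w$ is an $L^2$ limit of such functions $D^*W$. Along the approximation, $EW_i=E[k^iD^*W]\to0$, so by changing $W(0)$ slightly we may assume $EW=0$. By \eqref{eq:orth}, it suffices to treat $w=D^*W$.

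Take $q$ uniform on $\{1,\dots,\ell\}$ with $\ell=\lfloor\sqrt N\rfloor$, and $h_x=N^{-1}\sum_yK(x,y)\psi(\eta(y))$. By \eqref{eq:orth}, the right side of \eqref{eq:ibp} is at most $C\ell/N^2$. Each term of $\sum_xh_xW^q_x$ is a product of mean-zero functions at three distinct sites. So $\|\sum_xh_xW^q_x\|^2\le C/\ell$.
\end{proof}

For derivatives of high order, a crude estimate suffices, because all the added particles can be moved away.

\begin{lem}\label{lem:high}
Let $|m|=d$ and $d\ell<M_N$. Let $U$ be supported in $\{|k|\le C\log N\}$, and let $h$ be bounded with $O(N)$ nonzero entries. Then
\[
\Big\|\sum_xh_x(D^*)^mU(\eta(x))\Big\|_{-1,N}\le C(\log N)^C\|U\|\big(\ell N^{-1/2}+N\ell^{-d/2}\big).
\]
\end{lem}

\begin{proof}
Write $m=e_{i_1}+\dots+e_{i_d}$. The pairing of the $x$th term with $\phi$ is
\[
h_x\langle U(\eta(x)),D_{x,i_1}\cdots D_{x,i_d}\phi\rangle .
\]
For $j=1,\dots,d$ in turn, replace $D_{x,i_j}$ by $D_{y_j,i_j}$, and average $y_j$ over $x+((j-1)\ell,j\ell]$. Before averaging, the error at step $j$ is $h_x$ times
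\[
\Big\langle(D^*_{i_{j+1}}\cdots D^*_{i_d}U)(\eta(x))\prod_{j'<j}\chi_{i_{j'}}(\eta(y_{j'})),\ (D_{x,i_j}-D_{y_j,i_j})\phi\Big\rangle .
\]
By \eqref{eq:nu}, (PG) and the support of $U$, each $D_i^*$ increases the $L^2$ norm by a factor at most $C(\log N)^C$. So the error is at most
\[
C(\log N)^C\|U\|\sum_{x\le z<x+d\ell}\|\nabla_{z,i_j}\phi\| .
\]
On summing over $x$ and using the Schwarz inequality, the last sum contributes $C\ell N^{-1/2}\EE_N(\phi)^{1/2}$.

After the last step, $\phi$ is paired with $U(\eta(x))$ times $d$ independent block averages of the $\chi_i$. This product has norm at most $C\|U\|\ell^{-d/2}$, and there are $O(N)$ values of $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BG}}
Write $W=W^\al$. If $t-s<N^{-2}$, the Schwarz inequality gives $\|\I_{s,t}\|^2\le CN(t-s)^2\le C(t-s)^{3/2}$. Otherwise, apply Lemma \ref{lem:two} with $h=H'_{s'}$ and $q$ uniform on $\{1,\dots,\ell\}$. Use \eqref{eq:KV} for the difference and the Schwarz inequality for the term $W^q$. This gives
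\[
\|\I_{s,t}\|^2\le C\Big(\frac{(t-s)\ell}N+\frac{(t-s)^2N}\ell\Big).
\]
The choice $\ell=\lceil N\sqrt{t-s}/4\rceil$ proves \eqref{eq:BG1}.

For \eqref{eq:BG2}, take $q(y)$ proportional to $\kappa_\e(y/N)$. By Lemma \ref{lem:two} and \eqref{eq:KV}, up to an error of mean square $C\e(t-s)+o(1)$, we may replace the integrand of $\I$ by
\[
\frac1N\sum_{x,y,i}H'_{s'}(x)\,\kappa_\e\Big(\frac{y-x}N\Big)W_i(\eta(x))\,\chi_i(\eta(y)).
\]
Two applications of Lemma \ref{lem:first} replace $W_i$ and $\chi_i$ by their linear projections, $\sum_\be E[W_i\xi^\be]\xi^\be$ and $\sum_\ga v^i_\ga\xi^\ga$. The coefficient of $\xi^\be(\eta(x))\xi^\ga(\eta(y))$ is then $C_{\be\ga}=\sum_iE[W_i\xi^\be]v_\ga^i$.

The kernel $H'(u)\kappa_\e(u'-u)$ differs from $K^H_\e$ by $O(\e^{1/2})$ in $L^2$. By \eqref{eq:QL2}, exchanging the two costs at most $C\e(t-s)^2$ in the limit. Since $K^H_\e$ is symmetric, only the symmetric part of $C_{\be\ga}$ then matters. Finally,
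\[
D_i(\xi^\be\xi^\ga)=v^i_\be\xi^\ga+v^i_\ga\xi^\be+v^i_\be v^i_\ga ,
\]
so \eqref{eq:Wprop} gives $C_{\be\ga}+C_{\ga\be}=G_{\al\be\ga}$. \qed

\subsection{Proof of Theorem \ref{thm:red}}
Write $V=V_\al$ and $r=r(\tau)$, and let $d=\lceil3/\delta\rceil$. Put $\iota_k=\one_{\{k\}}/\nu(k)$. Then $\|\iota_k\|=\nu(k)^{-1/2}$ and $\langle(D^*)^m\iota_k,f\rangle=D^mf(k)$.

\smallskip
{\it Step 1: The slow part.} Let $\zeta=\sum_{j\ge0}E[V|\C_j]\one_{\C_j}$. By Lemma \ref{lem:level} and $EV=0$,
\begin{equation}\label{eq:zeta}
|E[V|\C_0]|\preceq r,\qquad\|\zeta\|^2\preceq r,\qquad\|D_i\zeta\|^2\preceq\tau .
\end{equation}

{\it Step 2: Taylor expansion along paths.} Let $k_0=0$, and for $j\ge1$ let $k_j$ maximize $\nu$ on $\C_j$. Join each $k\in\C_j$ to $k_j$ by a self-avoiding path on which $\nu\ge\max(b(k),\tau)$. Its length is $\preceq1$.

For any $f$ and any vertex $k'$ of this path, $f(k')-f(k_j)$ is a sum of terms $\pm D_if(k'')$, one for each edge before $k'$, with $k''$ on the path. Iterating this $d$ times gives
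\begin{equation}\label{eq:taylor}
f(k)=\sum_{|m|<d}\binom{k-k_j}mD^mf(k_j)+\sum\pm D^mf(k').
\end{equation}
The last sum has $\preceq1$ terms, each with $|m|=d$ and $k'$ on the path, and its form does not depend on $f$. The coefficients in the first sum are identified by testing with $f=\binom{\cdot-k_j}m$, for which the last sum vanishes.

Multiply \eqref{eq:taylor} by $(V-\zeta)(k)\nu(k)$, and sum over $k\in\C_j$ and over $j$. The terms with $m=0$ vanish by the definition of $\zeta$. Since $f$ is arbitrary,
\begin{equation}\label{eq:expand}
(V-\zeta)\one_{\{\nu\ge\tau\}}=\sum_{j\ge0}\ \sum_{1\le|m|<d}\sigma_{j,m}(D^*)^m\iota_{k_j}+\sum_{|m|=d}(D^*)^mU_m .
\end{equation}
Here $\sigma_{j,m}=E[(V-\zeta)\binom{k-k_j}m;\C_j]$. The $U_m$ are supported in $\{\nu\ge\tau\}$, and
\begin{equation}\label{eq:U}
\|U_m\|\preceq\max_k\frac{\nu(k)}{\sqrt{\max(b(k),\tau)}}=\frac r{\sqrt\tau}.
\end{equation}
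Let $\sigma_m=E[V\binom km]$. By Lemma \ref{lem:level} and \eqref{eq:zeta}, $|\sigma_{0,m}-\sigma_m|\preceq r$. For $j\ge1$ we have $|\sigma_{j,m}|\preceq\nu(k_j)\le r$.

\smallskip
{\it Step 3: Definition of $W^\al$ and $w_\al$.} For each $m\ne0$ choose $i(m)$ with $m^{i(m)}\ge1$. Put
\[
W^\al_i=\sum_{1\le|m|<d,\ i(m)=i}\sigma_m(D^*)^{m-e_i}\iota_0 .
\]
This is finitely supported and does not depend on $\tau$. We have $EW^\al_i=\sigma_{e_i}=0$. For a polynomial $P$ of degree less than $d$, Newton's formula gives
\[
E[P\,D^*W^\al]=\sum_{1\le|m|<d}\sigma_mD^mP(0)=E[PV].
\]
This proves the first two claims in \eqref{eq:Wprop}.

Factor out $D^*_{i(m)}$ in the same way in the double sum of \eqref{eq:expand}. That sum becomes $D^*(W^\al+\widetilde W)$, with $\|\widetilde W\|\preceq r^{1/2}$ by the bounds of Step 2. Let $w_\al=E\widetilde W$ and $V'=V\one_{\{\nu<\tau\}}$, and let a bar denote centering. Since $E[\zeta+V']=0$,
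\begin{equation}\label{eq:dec}
V-D^*W^\al-w_\al\cdot\chi=\bar\zeta+\overline{V'}+D^*(\widetilde W-w_\al)+\sum_{|m|=d}(D^*)^mU_m .
\end{equation}
Pair \eqref{eq:dec} with $\xi^\be$. This gives $|v_\be\cdot w_\al+E[\zeta\xi^\be]|=|E[V'\xi^\be]|\preceq\tau$. Moreover,
\[
E[V;\C_j]=\sum_i\fa_iv^i_\al E[D_i\one_{\C_j}]-\la_\al E[\xi^\al;\C_j],
\]
so $|E[\zeta\xi^\be]+\la_\al R_{\al\be}|\preceq\tau$ by Lemma \ref{lem:level}. This completes \eqref{eq:Wprop}.

\smallskip
{\it Step 4: The fast terms.} Multiply the last three terms of \eqref{eq:dec} by $H_s'(x)$ and sum over $x$. Use, respectively, \eqref{eq:orth}, Lemma \ref{lem:two}, and Lemma \ref{lem:high} with $\ell=\lceil N^\delta\rceil$ together with \eqref{eq:U}. Up to powers of $\log N$, their $\|\cdot\|_{-1,N}$ norms are at most
\[
(N\tau)^{1/2},\qquad r^{1/2},\qquad N^{\delta-1/2}\tau^{-1/2}r .
\]
By \eqref{eq:KV}, their contributions obey \eqref{eq:red}.

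\smallskip
{\it Step 5: The slow term.} Here we use the motion of the frame. Let
\[
\mathcal Z_s=N^{-1/2}\sum_xH_s(x)\bar\zeta(\eta(x)).
\]
Then $\partial_s\mathcal Z_s=-2c\la_\al\sum_xH'_s(x)\bar\zeta(\eta(x))$, and Dynkin's formula gives
\begin{equation}\label{eq:slow}
-2c\la_\al\I^H_t(\bar\zeta)=\mathcal Z_t(\eta_t)-\mathcal Z_0(\eta_0)-\int_0^tL_N\mathcal Z_s(\eta_s)ds-\mathcal N_t
\end{equation}
for a martingale $\mathcal N$. By \eqref{eq:zeta}, $\sum_{x,i}\|D_{x,i}\mathcal Z_s\|^2\preceq\tau$. Hence
\[
\E\mathcal N_T^2=2\int_0^T\EE_N(\mathcal Z_s)ds\preceq N^2\tau .
\]
Next, by \eqref{eq:nu} and summation by parts on $\Lambda_N$,
\begin{align*}
\langle L_N\mathcal Z_s,\phi\rangle&=N^2\sum_{x,i,\pm}p_\pm\fa_i\big\langle(D_{x\pm1,i}-D_{x,i})\mathcal Z_s,\ \phi+D_{x,i}\phi\big\rangle\\
&=N^2\sum_{x,i,\pm}p_\pm\fa_i\big\langle D_{x,i}\mathcal Z_s,\ (D_{x\mp1,i}-D_{x,i})\phi\big\rangle .
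\end{align*}
So $\|L_N\mathcal Z_s\|_{-1,N}\preceq N\tau^{1/2}$. By \eqref{eq:KV} and Doob's inequality, the suprema of the last two terms of \eqref{eq:slow} have norm $\preceq N\tau^{1/2}$.

We apply \eqref{eq:slow} only at the $O(\sqrt N)$ times $t_j=j/\sqrt N\le T$. There
\[
\E\max_j\mathcal Z_{t_j}(\eta_{t_j})^2\le C\sqrt N\|\zeta\|^2\preceq\sqrt N\,r .
\]
On each interval $[t_j,t_{j+1}]$, the Schwarz inequality bounds the mean square oscillation of $\I^H(\bar\zeta)$ by $C\|\zeta\|^2$. The largest of these oscillations therefore also has mean square $\preceq\sqrt N\,r$. This proves \eqref{eq:red}. \qed

\section{Trilinear condition and uniqueness}\label{sec:tri}

The constants $G_{\al\be\ga}$ are in general not symmetric in their three indices, so the trilinear condition of \cite{FH} fails. It holds, however, on the resonant set. Both sums over which \eqref{eq:G} is built, $\sum_i\fa_iv^i_\al v^i_\be v^i_\ga$ and $E[\xi^\al\xi^\be\xi^\ga]$, are symmetric. Hence
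\begin{equation}\label{eq:tri}
p_1G_{\al\be\ga}+p_2G_{\be\ga\al}+p_3G_{\ga\al\be}=0\quad\text{if}\quad p_1+p_2+p_3=\la_\al p_1+\la_\be p_2+\la_\ga p_3=0 .
\end{equation}
This is enough for uniqueness. The proof below uses the It\^o trick of \cite{GuJ} and the generator approach of \cite{GP20,GPP}. Its last step is a truncation argument of the kind used for the relaxed sector condition \cite{HTV}. For the Gaussian analysis we refer to \cite{Jan}.

\begin{prop}\label{prop:uniq}
Let $\Y$ be a stationary energy solution, and let $Z$ be integrable and $\F_0$-measurable. Write $\E[Z|\Y_0]=f(\Y_0)$. Then the signed measure $\E[Z;\Y\in\cdot\,]$ is determined by $f$. In particular, the law of $\Y$ is unique.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the set of functions $F=F(\Y(H_1),\dots,\Y(H_l))$ with $F$ a polynomial. Subscripts $F_j,F_{jk}$ denote partial derivatives, and $\mathsf DF=\sum_jF_jH_j$ is the Malliavin derivative. Define
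\[
\LL_0F=\frac12\sum_jF_j\Y(\la H_j'')+\frac12\sum_{j,k}F_{jk}\langle H_j',\la H_k'\rangle,\qquad\G_\e F=\sum_jF_jI_2(B_\e H_j).
\]
The operator $\LL_0$ is the second quantization of $\frac12\la\Delta$. It preserves each Wiener chaos and is essentially self-adjoint on $\mathcal P$. Its form is
\[
\EE(F)=-\langle F,\LL_0F\rangle=\tfrac12E\|\la^{1/2}\nabla\mathsf DF\|^2 .
\]
Let $\HH^1$ be the completion of $\mathcal P$ for $\|F\|_1^2=\|F\|^2+\EE(F)$, and let $\HH^{-1}$ be its dual.

\smallskip
{\it Step 1: It\^o's formula.} We claim that, in probability as $\e\downarrow0$,
\begin{equation}\label{eq:ito}
F(\Y_t)-F(\Y_0)-\int_0^t(\LL_0+\G_\e)F(\Y_s)ds\longrightarrow\M^F_t:=\sum_j\int_0^tF_j\,d\M(H_j).
\end{equation}
By localization, we may replace the polynomial by a smooth function with compact support.

Let $X=(\Y(H_j))_j$, and let $\A$ and $\A^\e$ denote the corresponding vectors. We have $\|\frac d{ds}\A^\e_s\|\le C\e^{-1/2}$. Use this bound directly if $\e\ge\sqrt{t-s}$. Otherwise compare with the scale $\sqrt{t-s}$ by (ii). In both cases $\|\A^\e_{s,t}\|\le C(t-s)^{3/4}$ for $t-s\le1$, uniformly in $\e$.

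Apply It\^o's formula to the semimartingale $X^\e=X+\A^\e-\A$, which satisfies $\|X_s^\e-X_s\|\le C\e^{1/2}$. The claim reduces to
\[
\int_0^th_s\cdot d\A^\e_s\to0,\qquad h_s=\nabla F(X^\e_s)-\nabla F(X_s).
\]
Now $\|h_s\|\le C\e^{1/2}$ and $\|h_s-h_{s'}\|\le C|s-s'|^{1/2}$. Freezing $h$ on intervals of length $\delta$ gives
\[
\E\Big|\int_0^th_s\cdot d\A_s^\e\Big|\le C\big(\e^{1/2}\delta^{-1/4}+\delta^{1/2}\e^{-1/2}\big).
\]
With $\delta=\e^{4/3}$, this is $O(\e^{1/6})$.

\smallskip
{\it Step 2: Energy estimate.} By (iv), \eqref{eq:ito} holds for the reversed process with $-\G_\e$. Adding the two formulas writes $-2\int_s^{s+t}\LL_0F$ as a sum of two martingale increments, each of variance $2t\EE(F)$. For $\Psi=(1-\LL_0)F$ we obtain
\begin{equation}\label{eq:energy}
\Big\|\int_s^{s+t}\Psi(\Y_{s'})ds'\Big\|\le(t+\sqrt{2t})\|\Psi\|_{-1}.
\end{equation}
By density, this holds for all $\Psi\in L^2(\mu)$.

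\smallskip
{\it Step 3: The generator.} For kernels put $\|K\|_*^2=\sum_{\be,\ga}\iint(1+p^2)|\hat K^{\be\ga}(p,q)|^2dp\,dq$. Define $BH$ in Fourier variables like $B_\e H$, with $\hat\kappa$ replaced by $1$. Since $(1+p^2)^{-1}$ is integrable, the Schwarz inequality and dominated convergence give
\begin{equation}\label{eq:Bbound}
|\langle BH,K\rangle|\le C\|H'\|\,\|K\|_*,\qquad\sup_{\|K\|_*\le1}|\langle B_\e H-BH,K\rangle|\to0 .
\end{equation}
If $\Psi$ has degree at most $m$, its chaos expansion gives
\begin{equation}\label{eq:D2}
E\|\mathsf D^2\Psi\|_*^2\le Cm^2\|\Psi\|_1^2 .
\end{equation}
Gaussian integration by parts gives
\[
\langle\G_\e F,\Psi\rangle=\sum_jE\langle B_\e H_j,\mathsf D^2(F_j\Psi)\rangle .
\]
The degree of $\G_\e F$ is bounded in $\e$, so it suffices to test it against $\Psi$ of bounded degree. For those, $\|F_j\Psi\|_1\le C_F\|\Psi\|_1$ by hypercontractivity. By \eqref{eq:Bbound} and \eqref{eq:D2}, $\G_\e F$ converges in $\HH^{-1}$ to a limit $\G F$.

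Write $F,\Psi\in\mathcal P$ in terms of the same list $(H_j)$, and put $B_{jkl}=\langle BH_j,H_k\otimes H_l\rangle$. This is symmetric in $k,l$. It equals
\[
2\pi\ii c\sum_{\al,\be,\ga}G_{\al\be\ga}\iint p_1\hat H_j^\al(p_1)\hat H_k^\be(p_2)\hat H_l^\ga(p_3)\,\one\{\la_\al p_1+\la_\be p_2+\la_\ga p_3=0\}\,dp_2\,dp_3,
\]
where $p_1=-p_2-p_3$. By \eqref{eq:tri}, $B_{jkl}+B_{klj}+B_{ljk}=0$. Therefore
\[
\langle\G F,\Psi\rangle=\sum_{j,k,l}B_{jkl}E[F_{jkl}\Psi+2F_{jk}\Psi_l+F_j\Psi_{kl}]=\mathfrak g(F,\Psi)-\mathfrak g(\Psi,F),
\]
where $\mathfrak g(F,\Psi)=\sum B_{jkl}E[F_j\Psi_{kl}]=E\langle B\mathsf DF,\mathsf D^2\Psi\rangle$.

Let $F$ be in the $m$th chaos. Then $\mathfrak g(F,\Psi)$ depends only on the component of $\Psi$ in chaos $m+1$. By \eqref{eq:Bbound} and \eqref{eq:D2},
\begin{equation}\label{eq:sector}
|\mathfrak g(F,\Psi)|\le C(m+1)\|F\|_1\|\Psi\|_1 .
\end{equation}
So $\LL F=\LL_0F+\G F\in\HH^{-1}$ extends by continuity to all $F\in\HH^1$ of finite degree.

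\smallskip
{\it Step 4: The resolvent equation.} Let $s\ge0$ and $z>0$. Let $Z$ be bounded and $\F_s$-measurable, with $\E[Z|\Y_s]=f(\Y_s)$. By \eqref{eq:energy} and an integration by parts in $t$, there is $\rho\in\HH^1$ with
\[
\langle\rho,\Psi\rangle=\int_0^\infty e^{-zt}\,\E[Z\Psi(\Y_{s+t})]\,dt,\qquad\Psi\in L^2(\mu).
\]
By \eqref{eq:energy} and Step 3, the convergence in \eqref{eq:ito} holds in $L^2$. Multiply its increment over $[s,s+t]$ by $Zze^{-zt}$, take expectations and integrate in $t$. We get
\begin{equation}\label{eq:resolvent}
\langle\rho,(z-\LL)F\rangle=\langle f,F\rangle\qquad\text{for }F\in\mathcal P .
\end{equation}

This equation has at most one solution in $\HH^1$. Indeed, let $\rho=\sum_m\rho_m$ be the chaos expansion of the difference of two solutions. Test with $F=\rho_{\le m}:=\rho_0+\dots+\rho_m$. The terms in $\mathfrak g$ telescope, and \eqref{eq:sector} gives
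\[
z\|\rho_{\le m}\|^2+\EE(\rho_{\le m})=\mathfrak g(\rho_m,\rho_{m+1})\le C(m+1)\|\rho_m\|_1\|\rho_{m+1}\|_1 .
\]
Since $\sum_m\|\rho_m\|_1\|\rho_{m+1}\|_1<\infty$, the right side has lower limit $0$. Hence $\rho=0$.

By uniqueness of Laplace transforms and continuity of paths, $f$ determines $\E[Z\Psi(\Y_{s+t})]$ for all $t$ and all bounded continuous $\Psi$. That is, it determines $\E[Z|\Y_{s+t}]$. Apply this successively to $Z$, $Z\Psi_1(\Y_{t_1})$, $Z\Psi_1(\Y_{t_1})\Psi_2(\Y_{t_2})$, and so on. This determines the finite-dimensional distributions for bounded $Z$. In particular they agree with those for $f(\Y_0)$. Integrable $Z$ follow by approximation in $L^1$.
\end{proof}

\section{Decoupling and a resonant model}\label{sec:dec}

We prove Theorem \ref{thm:dec}.

\subsection{Absence of resonance}
On $\R$, $\Pi_{\al\be\ga}$ is the identity if $\la_\al=\la_\be=\la_\ga$, and zero otherwise. Each block therefore solves the equation stated in (a).

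On $\T$, the terms of $B_\e H$ for which the three speeds are not all equal are of three kinds.
\begin{itemize}
\item If $\la_\be=\la_\ga\ne\la_\al$, then \eqref{eq:res} forces $p+q=0$. The term vanishes, because $\widehat{H'}(0)=0$.
\item If $\la_\al=\la_\be\ne\la_\ga$, then $q=0$. The term involves only the block of $\al$ and the mass of mode $\ga$. The same holds with $\be$ and $\ga$ exchanged.
\item If the three speeds are distinct, the term vanishes unless $(\al,\be,\ga)$ is a resonant triple.
\end{itemize}
Suppose that $\X=\R$, or that $\X=\T$ and there is no resonant triple. Let $\mathcal S$ be trivial in the first case, and generated by the masses in the second. For $H$ supported in the components of one block, $\A^\e(H)$ and $\M(H)$ are then functions of that block and of $\mathcal S$.

Construct $\widetilde\Y$ by sampling the blocks independently, given $\mathcal S$, from their conditional laws under $\Y$. Each block, together with $\mathcal S$, keeps its law. This gives (ii) of Definition \ref{def:en}. Item (i) holds because the blocks of a white noise are independent given $\mathcal S$. The masses are measurable at every time. So, by conditional independence, the forward martingales of different blocks are orthogonal martingales in the joint filtration, and the same is true of the backward ones. This gives (iii) and (iv). By Proposition \ref{prop:uniq}, $\widetilde\Y$ and $\Y$ have the same law. This proves (a) and one implication in (b).

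\subsection{Resonance prevents decoupling}
Let $\X=\T$ and let $(\al,\be,\ga)$ be a resonant triple. Then \eqref{eq:res} has a solution in nonzero integers $p,q$, and $p+q\ne0$ because $\la_\be\ne\la_\ga$. Extending by complex linearity, take $H=e^{2\pi\ii(p+q)u}$ in component $\al$ and zero in the others.

For a pair of modes with different speeds, \eqref{eq:res} has at most one solution with a given sum of frequencies. Hence
\[
\A_t(H)=\A'_t+\int_0^tI_2(K)(\Y_s)\,ds,
\]
where $\A'$ is a function of the block of $\al$, and $K$ is a trigonometric polynomial with
\[
\hat K^{\be\ga}(p,q)=\hat K^{\ga\be}(q,p)=2\pi\ii c(p+q)G_{\al\be\ga}.
\]
Let $F=\Y^\be_0(e^{-2\pi\ii pu})\,\Y_0^\ga(e^{-2\pi\ii qu})$. Each factor has mean zero given the masses.

Suppose the blocks were conditionally independent. Then $\E[F\Psi]=0$ for every square-integrable function $\Psi$ of the block of $\al$. Also $\E[F\M_t(H)]=0$. By (iii),
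\[
\int_0^t\E[F\,I_2(K)(\Y_s)]\,ds=0\qquad\text{for all }t .
\]
The integrand is continuous in $s$, and at $s=0$ it equals $4\pi\ii c(p+q)G_{\al\be\ga}\ne0$. This contradiction completes the proof of (b).

\subsection{Example}
Let $n=3$, $\fa=(1,2,3)$, and
\[
\nu(k)=e^{-3}\Big(\frac1{k^1!\,k^2!\,k^3!}+\frac{(-1)^{|k|}}2\one\{k\in\{0,1\}^3\}\Big).
\]
Define $g_i(k)=\fa_i\nu(k-e_i)/\nu(k)$ for $k^i>0$, and $g_i(k)=0$ otherwise. These rates satisfy (P) and (INV), and they equal $\fa_ik^i$ outside a finite set. So they are Lipschitz, and $\theta_*=1$ by Lemma \ref{lem:SG}(a).

The perturbation of the Poisson law annihilates every function of only two coordinates. Hence $\nu$ is a probability, $a=(1,1,1)$, and $\Gamma$ is the identity. Thus $v_\al=e_\al$ and $\la_\al=\al$. On the other hand, $E[\xi^1\xi^2\xi^3]=-e^{-3}/2$. By \eqref{eq:G},
\[
G_{213}=e^{-3}\ne0,\qquad\frac{\la_2-\la_1}{\la_2-\la_3}=-1 .
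\]
So $(2,1,3)$ is a resonant triple, which proves (c). The three modes of this model are independent in the limit on the line. On the torus they are not, even given their masses. \qed

\end{document}
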